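\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\newcommand{\from}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cantor}{2^{\N}}
\newcommand{\baire}{\N^{\N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\RK}{\leq_{\mathrm{RK}}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\proj}{proj}
\newcommand{\define}[1]{\textbf{#1}}

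\title{Ultrafilters and hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ultrafilters on quotients of hyperfinite Borel equivalence
relations under $\AD$. We show that every nonprincipal ultrafilter on
$\cantor/E_0$ either lies Rudin--Keisler above the ultrafilter of comeager
sets, or consists of the conull sets of a continuous submeasure. This follows
from a dichotomy that holds for all $\sigma$-ideals. Submeasures cannot be
replaced by measures here, which answers Zapletal's question of whether
measure and category form a basis. At the other end of the order, we show that
a single ultrafilter on $\cantor/E_0$ lies above every analytically generated
ultrafilter on the quotient of any countable Borel equivalence relation.

Finally, without determinacy, we show that every locally finite hyperfinite
Borel graph with infinite components has a witness to its hyperfiniteness
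whose components are uniformly large. This refutes a conjecture of Conley,
Jackson, Marks, Seward, and Tucker-Drob.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ultrafilters that exist on the quotient of a
hyperfinite equivalence relation when the axiom of determinacy holds. Recall
that a Borel equivalence relation is \define{hyperfinite} if it is an
increasing union of Borel equivalence relations with finite classes. The basic
example is the relation $E_0$ of eventual equality on $\cantor$. We identify
an ultrafilter on a quotient $X/E$ with an ultrafilter on the $E$-invariant
subsets of $X$. Under $\AD$, the zero-one laws give two ultrafilters on
$\cantor/E_0$: the Lebesgue conull sets $U_L$, and the comeager sets $U_C$.
Given ultrafilters $U$ on $X/E$ and $W$ on $Y/F$, we say $U$ is
\define{Rudin--Keisler reducible} to $W$, and write $U \RK W$, if there is a
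function $\rho \from Y/F \to X/E$ such that $A \in U$ if and only if
$\rho^{-1}(A) \in W$.

Ultrafilters of this kind are one of the few candidates for a tool beyond
measure and category in the theory of countable Borel equivalence relations
\cite{M}. They also give a reformulation of the first part of Martin's
conjecture \cite{LS}. Zapletal asked whether $U_L$ and $U_C$ form a basis, that
is, whether one of them is reducible to each nonprincipal ultrafilter on
$\cantor/E_0$ (see \cite[Section 4]{M} and \cite[Section 1]{CJMST}). Conley,
Jackson, Marks, Seward, and Tucker-Drob showed that these ultrafilters can be
complicated, by constructing one that lies above Martin's measure on the Turing
degrees \cite[Theorem 1.8]{CJMST}. We prove a basis theorem for this order,
answer Zapletal's question, and locate the example of \cite{CJMST}.

Recall that a \define{submeasure} on an algebra of sets is a monotone
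subadditive function $\nu$ into $[0,1]$ with $\nu(\emptyset) = 0$. It is
\define{exhaustive} if $\nu(B_n) \to 0$ for every disjoint sequence $(B_n)$. A
\define{continuous submeasure} on a standard Borel space is a submeasure on its
Borel sets such that $\nu(B_n) \to 0$ whenever $B_n$ decreases to $\emptyset$.
A set is \define{$\nu$-null} if it is contained in a Borel set of submeasure
$0$.

\begin{defn}
Suppose $U$ is an ultrafilter on $X/E$. A set $A \subset X$ is
\define{$U$-positive} if its saturation $[A]_E$ is in $U$, and
\define{$U$-null} otherwise. We say $U$ is \define{Maharam} if there is a
continuous submeasure $\nu$ on $X$ whose null sets are exactly the $U$-null
sets.
\end{defn}

Our first theorem says that category is the only obstruction to being given by
a submeasure.

\begin{thm}[$\AD$]\label{basis_thm}
Suppose $E$ is a hyperfinite Borel equivalence relation on $X$, and $U$ is a
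nonprincipal ultrafilter on $X/E$. Then exactly one of the following holds:
\begin{enumerate}
\item $U_C \RK U$.
\item $U$ is Maharam.
\end{enumerate}
In the first case, the reduction can be induced by a Borel function.
\end{thm}

No definability assumption is made on $U$. In particular, an ultrafilter on
$\cantor/E_0$ that does not lie above $U_C$ is automatically generated by Borel
sets. We derive Theorem~\ref{basis_thm} from the following dichotomy, in which
$\cI$ is an arbitrary proper $\sigma$-ideal of subsets of $X$, and need not be
related to $E$.

\begin{lemma}[$\AD$]\label{main_lemma}
Suppose $\cI$ is a $\sigma$-ideal on an uncountable standard Borel space $X$,
and $E$ is a hyperfinite Borel equivalence relation on $X$. Then exactly one of
the following holds:
\begin{enumerate}
\item There is a Borel homomorphism $\pi \from X \to \cantor$ from $E$ to $E_0$
such that $\pi^{-1}(C) \notin \cI$ for every comeager $C \subset \cantor$.
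\item $\cI$ is the ideal of null sets of a continuous submeasure on $X$.
\end{enumerate}
\end{lemma}

Taking $E$ to be equality, the lemma applies to ultrafilters on any quotient of
$X$. For example, an ultrafilter on the Turing degrees is either Maharam, or
there is a single Borel function under which all of its members have nonmeager
image.

The closest earlier results concern definable ccc forcings. Shelah proved that
a Suslin ccc forcing which adds an unbounded real adds a Cohen real \cite{Sh}.
Farah and Zapletal proved that a definable ccc $\sigma$-ideal whose forcing
adds no unbounded reals comes from a continuous submeasure \cite{FZ}. The
countable chain condition is not available to us, since it fails for the
ultrafilter of \cite{CJMST}. We use two games instead, one for each
alternative. In the second, we work with sequences converging to zero as in
\cite{BJP} and \cite{V}. The game plays the role that the P-ideal dichotomy
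has in those papers.

Theorem~\ref{basis_thm} reduces Zapletal's question to one about submeasures,
related to Prikry's question of whether Maharam algebras add random reals. We
show that submeasures are really needed in the basis.

\begin{thm}[$\AD$]\label{exotic_thm}
There is a nonprincipal Maharam ultrafilter $U$ on $\cantor/E_0$ such that
neither $U_L$ nor $U_C$ is Rudin--Keisler reducible to $U$.
\end{thm}

The submeasure is a variant of the one Talagrand used to solve Maharam's
problem \cite{Ta}. Thin sets and the proof of exhaustivity are due to Roberts
\cite{R}, Farah \cite{F}, and Talagrand. We define the submeasure implicitly,
in the manner of Tsirelson's space \cite{FJ}, and this allows a short
self-contained treatment.

Next we turn to the top of the order. Say that an ultrafilter $U$ on $X/E$ is
\define{analytically generated} if every set in $U$ contains an analytic set in
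$U$. Examples are $U_L$, $U_C$, Martin's measure, and all Maharam ultrafilters
on quotients of countable Borel equivalence relations. Say that an ultrafilter
$W$ on $Y/F$ is \define{wide} if there is a function $q \from Y \to \baire$ all
of whose fibers are $W$-positive. This is a strong failure of the countable
chain condition.

\begin{thm}[$\AD$]\label{top_thm}
Suppose $F$ is a hyperfinite Borel equivalence relation on $Y$, and $W$ is a
wide ultrafilter on $Y/F$. Then $U \RK W$ for every analytically generated
ultrafilter $U$ on the quotient of a countable Borel equivalence relation.
\end{thm}

So the ultrafilter of \cite{CJMST} lies above much more than Martin's measure:

\begin{cor}[$\AD$]\label{top_cor}
Among analytically generated ultrafilters on quotients of countable Borel
equivalence relations, the ultrafilter on $\cantor/E_0$ of
\cite[Theorem 1.8]{CJMST} is a greatest element in the Rudin--Keisler order.
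\end{cor}

Our last result does not use determinacy. A \define{witness to the
hyperfiniteness} of a Borel graph $G$ is an increasing sequence of Borel
subgraphs, with the same vertices as $G$ and with finite components, whose
union is $G$. In \cite[Question 1.9]{CJMST} it is asked whether, for $G$ of
bounded degree, one can arrange that all components of the $n$th subgraph have
at least $n$ vertices. This is shown there modulo null sets, modulo meager
sets, and for graphs generated by one function, and it is conjectured to fail
in general. We show that it is always possible, as long as the components of
$G$ are infinite (which is clearly necessary).

\begin{thm}\label{witness_thm}
Suppose $G$ is a locally finite hyperfinite Borel graph whose components are
all infinite. Then there is a witness $G_0 \subset G_1 \subset \ldots$ to the
hyperfiniteness of $G$ such that every component of $G_n$ has at least $2^n$
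vertices.
\end{thm}

We do not settle Thomas's question \cite{Th} of whether Martin's measure is
strongly ergodic, that is, whether it lies above no nonprincipal ultrafilter on
$\cantor/E_0$. By Theorem~\ref{basis_thm}, it is enough to rule out $U_C$ and
the Maharam ultrafilters. We also do not know whether submeasures give any new
examples of strong ergodicity:

\begin{question}
Assume $\AD$. Suppose $U$ is a Maharam ultrafilter on the quotient of a
countable Borel equivalence relation, and no nonprincipal ultrafilter on
$\cantor/E_0$ is reducible to $U$. Are the $U$-null sets the null sets of a
probability measure?
\end{question}

\subsection{Notation and conventions}

We work in $\mathrm{ZF} + \mathrm{DC}$, and mark the statements that use $\AD$.
Under $\AD$ every ultrafilter is countably complete, so the $U$-null sets form
a $\sigma$-ideal. We write $\cC$ for the countable algebra of clopen subsets of
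$\cantor$, and $\lambda$ for Lebesgue measure. For $f,h \in \baire$, we write
$f \leq^* h$ if $f(n) \leq h(n)$ for all but finitely many $n$. A continuous
submeasure is exhaustive and countably subadditive, and it commutes with limits
of monotone sequences. We extend it to all sets by taking the infimum over
Borel supersets. For background see \cite{K}.

\section{The main lemma for $\sigma$-ideals}

By the Borel isomorphism theorem, we may assume throughout this section that
$X = \cantor$. We begin with two lemmas on submeasures. The first is standard.

\begin{lemma}\label{regular}\mbox{ }
\begin{enumerate}
\item Every exhaustive submeasure on $\cC$ extends to a continuous submeasure
on $\cantor$.
\item Suppose $\nu$ is a continuous submeasure on $\cantor$, $B$ is Borel, and
$\eps > 0$. Then there are a compact $D \subset B$ and an open $O \supseteq B$
with $\nu(O \setminus D) < \eps$. Hence there is $K \in \cC$ with
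$\nu(B \sd K) < \eps$, and the extension in (1) is unique.
\item Every continuous submeasure on $\cantor$ has a comeager null set.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\nu(O)$ be the supremum of $\nu$ over clopen subsets of $O$ when
$O$ is open, and let $\nu(A)$ be the infimum over open supersets of $A$ in
general. By compactness, this is a countably subadditive extension. If clopen
sets $K_n$ increase to $O$, then $\nu(O \setminus K_n) \to 0$ by exhaustivity.
It follows that the sets which can be approximated arbitrarily well by clopen
sets form a $\sigma$-algebra. If $B \sd K \subset O$ with $K$ clopen and $O$
open, then $K \setminus O$ is a compact subset of $B$ that omits only points of
$O$. So if Borel sets $B_n$ decrease to $\emptyset$, there are compact
$D_n \subset B_n$ with $\sum_n \nu(B_n \setminus D_n) < \eps$. Finitely many of
the $D_n$ have empty intersection, and so $\nu(B_n) < \eps$ for large $n$.

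For (2), continuity implies that the sets which can be approximated in this way
form a $\sigma$-algebra. Take $K$ between $D$ and $O$. For (3), only countably
many points have positive submeasure, so there is a countable dense null set.
By (2) it is contained in a null $G_\delta$ set.
\end{proof}

The next lemma is an unfolded version of Harrington's covering game. We write
$\proj$ for projection to the first coordinate.

\begin{lemma}[$\AD$]\label{unif}
Suppose $\nu$ is a continuous submeasure on $\cantor$, and
$R \subset \cantor \times \cantor$ is such that $\proj(R)$ is not null. Then $R$
contains the graph of a Borel function whose domain is compact and not null. In
particular, every non-null set has a non-null compact subset.
\end{lemma}
\begin{proof}
Fix $\eps > 0$ with $8 \eps < \nu(\proj(R))$. In round $n$, player I plays bits
$x(n)$ and $y(n)$, and then player II plays $K_n \in \cC$ with
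$\nu(K_n) \leq \eps 8^{-n}$. Player I wins if $(x,y) \in R$ and
$x \notin \bigcup_n K_n$. A winning strategy for II would cover $\proj(R)$ by
sets of total submeasure at most $\sum_n 4^{n+1} \eps 8^{-n} = 8\eps$. So I has
a winning strategy. The pairs $(x,y)$ it produces form an analytic set
$A \subset R$.

Suppose $\proj(A)$ were null. Take an open $O \supseteq \proj(A)$ with
$\nu(O) \leq \eps$, and clopen sets $C_n$ increasing to $O$ with
$\nu(O \setminus C_n) \leq \eps 8^{-n-1}$. Then II defeats the strategy by
playing $C_0, C_1 \setminus C_0, C_2 \setminus C_1, \ldots$. So $\proj(A)$ is
not null.

The function $B \mapsto \nu(\proj(B))$ is a capacity. It is continuous along
increasing unions since every set has a Borel superset of the same submeasure,
and it is outer regular by Lemma~\ref{regular}. By Choquet's theorem
\cite[Theorem 30.13]{K}, $A$ has a compact subset with non-null projection.
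Choose the lexicographically least point in each nonempty section of this set.
\end{proof}

Say that a $\sigma$-ideal $\cI$ is \define{bounded} if for every Borel
$f \from X \to \baire$ there is an $h \in \baire$ such that
$\{x : f(x) \not\leq^* h\} \in \cI$. We will show that alternative (2) of
Lemma~\ref{main_lemma} holds if $\cI$ is bounded, and that (1) holds if it is
not.

\subsection{Unbounded ideals}

Let $\cG$ be the set of pairs $(m,n)$ of natural numbers with $m < n$. For
$h \in \baire$, let $S_h = \{(m,n) \in \cG : n > h(m)\}$. A \define{labeling}
is a function $c$ assigning to each $(m,n) \in \cG$ a binary string $c(m,n)$ of
length $n - m$. A \define{pattern} is a sequence $p = (p_m)_{m \in \N}$ of
finite binary strings. Let
\[S(c,p) = \{(m,n) \in \cG : c(m,n) \text{ extends } p_m\}.\]

\begin{lemma}[$\AD$]\label{labeling}
Suppose $\cJ$ is an ideal of subsets of $\cG$ that does not contain $S_h$ for
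any $h$. Then there is a labeling $c$ such that $S(c,p) \notin \cJ$ for every
pattern $p$.
\end{lemma}
\begin{proof}
A \define{condition} of height $N$ is a labeling of the pairs $(m,n)$ with
$n \leq N$. Consider the game in which the players alternately play conditions,
each properly extending the last, and II also plays a string $p_m$ on move $m$.
This produces a labeling $c$ and a pattern $p$, and II wins if
$S(c,p) \in \cJ$.

Suppose II has a winning strategy. We play two games against it, numbered $0$
and $1$, completing one round at a time in each of them alternately. On our
turn in game $i$, we extend the condition to a height greater than the current
heights in both games. We label each new pair $(m,n)$ by an extension of
$p^i_m$, provided that the string $p^i_m$ has already been played in this game
and has length at most $n - m$. Every pair that II labels in one game is
labeled by us on our next turn in the other. For fixed $m$, both $p^0_m$ and
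$p^1_m$ are played after finitely many rounds. So for all sufficiently large
$n$, the pair $(m,n)$ is in $S(c^0,p^0) \cup S(c^1,p^1)$. This union is in
$\cJ$ and contains some $S_h$, which is a contradiction.

Hence I has a winning strategy $\sigma$. Enumerate the finite sequences of
strings so that each comes after its proper initial segments. To each sequence
$t$ we assign a position consistent with $\sigma$ that ends with a move of I,
and in which II has played the strings $t$. To the empty sequence we assign the
first move of $\sigma$. When we reach $t \cat s$, we start from the position
assigned to $t$, have II play $s$ together with a proper extension of the last
condition constructed so far, and let $\sigma$ respond. The conditions we
construct form a chain. Let $c$ be their union. For every pattern $p$, the
positions assigned to the initial segments of $p$ form a play of $\sigma$ with
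outcome $(c,p)$. Thus $S(c,p) \notin \cJ$.
\end{proof}

\begin{lemma}[$\AD$]\label{unbounded}
If $\cI$ is not bounded, then alternative (1) of Lemma~\ref{main_lemma} holds.
\end{lemma}
\begin{proof}
Suppose $f$ witnesses that $\cI$ is not bounded, and
$F_0 \subset F_1 \subset \ldots$ are finite Borel equivalence relations with
union $E$. As in \cite{BJ}, we first make $f$ invariant modulo finite changes.
Let
\[g_x(n) = n + \max \{f(y)(i) : i \leq n \text{ and } y \mathrel{F_n} x\}.\]
Then $g_x$ is strictly increasing, $f(x) \leq g_x$, and $g_x$ and $g_y$
eventually agree if $x \mathrel{E} y$. Let
$\cG_x = \{(g_x(n), g_x(n+1)) : n \in \N\}$, and let $\cJ$ be the ideal of sets
$S \subset \cG$ such that
\[\{x : \cG_x \cap S \text{ is infinite}\} \in \cI.\]

We claim that no $S_h$ is in $\cJ$. We may assume $h$ is increasing and
$h(m) > m$ for all $m$. If $\cG_x \cap S_h$ is finite, then
$g_x(n+1) \leq h(g_x(n))$ for all large $n$, and so
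$f(x)(n) \leq g_x(n) \leq h^{2n}(0)$ for all large $n$. This bound does not
depend on $x$, so the set of $x$ for which it fails is not in $\cI$.

Let $c$ be the labeling given by Lemma~\ref{labeling}. Define $\pi(x)$ by
writing $c(m,n)$ on the interval $[m,n)$ for each $(m,n) \in \cG_x$, and writing
zeros below $g_x(0)$. Then $\pi$ is a Borel homomorphism from $E$ to $E_0$.

Suppose $C$ is comeager, and take dense open sets
$O_0 \supseteq O_1 \supseteq \ldots$ with $\bigcap_m O_m \subset C$. Choose
$p_m$ so that for every $s \in 2^m$, all extensions of $s \cat p_m$ are in
$O_m$. If $\cG_x \cap S(c,p)$ is infinite, then $\pi(x) \in O_m$ for infinitely
many $m$, and so $\pi(x) \in C$. Since $S(c,p) \notin \cJ$, we conclude that
$\pi^{-1}(C) \notin \cI$.
\end{proof}

\subsection{Bounded ideals}

Assume now that $\cI$ is bounded. Say that a sequence $(K_n)$ of clopen sets
\define{vanishes} if
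\[\{x : x \in K_n \text{ for infinitely many } n\} \in \cI.\]
Disjoint sequences vanish. So do subsequences of vanishing sequences, and
termwise unions of two of them. Say that $\cB \subset \cC$ is
\define{persistent} if no vanishing sequence has all of its terms in $\cB$.
Persistent families are closed under subsets and finite unions, and the upward
closure in $\cC$ of a persistent family is persistent.

\begin{lemma}\label{diagonal}
Suppose $(K^i_n)_{n \in \N}$ vanishes for each $i$ in a countable set. Then
there are numbers $h(i)$ such that $(K^{i_j}_{h(i_j)})_{j \in \N}$ vanishes
whenever $i_0, i_1, \ldots$ are distinct.
\end{lemma}
\begin{proof}
We may assume the index set is $\N$. Let $f(x)(i)$ be the least $m$ such that
$x \notin K^i_n$ for all $n \geq m$, or $0$ if there is none. Take $h$ as in the
definition of boundedness. Then every $x$ outside a set in $\cI$ belongs to
$K^i_{h(i)}$ for only finitely many $i$.
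\end{proof}

The following is the key step. Its proof is modeled on Todorcevic's dichotomy
for analytic gaps \cite{To}.

\begin{lemma}[$\AD$]\label{countable}
There are countably many persistent families such that every persistent family
is contained in one of them.
\end{lemma}
\begin{proof}
In round $n$ of the following game, II offers a set $K_n \in \cC$, and I accepts
or rejects it. If I accepts infinitely often, then II wins exactly when the
family of accepted sets is persistent. If I accepts only finitely often, then
II wins exactly when $(K_n)$ vanishes.

Suppose II has a winning strategy. For each finite sequence $s$ of replies of
I, let $K^s_0, K^s_1, \ldots$ be the subsequent offers of II if I rejects
everything after $s$. This sequence vanishes. Take $h$ as in
Lemma~\ref{diagonal}. Now let I repeat the following: if $s$ is the sequence of
replies so far, reject $h(s)$ offers and then accept $K^s_{h(s)}$. The accepted
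sets form a vanishing sequence, so II loses.

Hence I has a winning strategy $\sigma$. For each finite sequence $p$ of offers,
let $T_p \subset \cC^{<\N}$ be the tree of sequences all of whose terms $\sigma$
rejects when they are offered in order after $p$. No branch of $T_p$ vanishes.
Let $T_p^0 = T_p$, let
\[T_p^{\alpha+1} = \{t \in T_p^\alpha : \{K : t \cat K \in T_p^\alpha\}
\text{ is not persistent}\},\]
and take intersections at limit ordinals. These sets stabilize at some
$T_p^\infty$. For each $t \in T_p^\infty$ there is a vanishing sequence
$(K^t_n)_n$ with $t \cat K^t_n \in T_p^\infty$ for all $n$. If $T_p^\infty$ were
nonempty, we could take $h$ as in Lemma~\ref{diagonal} and repeatedly pass from
$t$ to $t \cat K^t_{h(t)}$, obtaining a vanishing branch of $T_p$. So
$T_p^\infty$ is empty. Thus for each $t \in T_p$ there is a largest ordinal
$\alpha_p(t)$ with $t \in T_p^{\alpha_p(t)}$, and the family
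\[\cB_{p,t} = \{K : t \cat K \in T_p^{\alpha_p(t)}\}\]
is persistent. We claim these countably many families are as required.

Suppose $\cB$ is persistent. There is a $p \in \cB^{<\N}$ such that
$\cB^{<\N} \subset T_p$. Otherwise, II could make $\sigma$ accept infinitely
often while offering only sets from $\cB$, and so win. Choose $t \in \cB^{<\N}$
minimizing $\alpha_p(t)$. Then $\alpha_p(t \cat K) \geq \alpha_p(t)$ for every
$K \in \cB$, and so $\cB \subset \cB_{p,t}$.
\end{proof}

\begin{lemma}[$\AD$]\label{bounded}
If $\cI$ is bounded, then alternative (2) of Lemma~\ref{main_lemma} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{countable}, there are upward closed persistent families
$\emptyset = \cB_0 \subset \cB_1 \subset \ldots$ such that every persistent
family is contained in some $\cB_k$. Let $\cN_k = \cC \setminus \cB_k$. These
families are downward closed, contain $\emptyset$, and have the following
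properties:
\begin{enumerate}
\item[(a)] A vanishing sequence is eventually in each $\cN_k$.
\item[(b)] A sequence that is eventually in each $\cN_k$ has a vanishing
subsequence.
\item[(c)] For each $k$ there is an $l$ such that $K \cup L \in \cN_k$ for all
$K, L \in \cN_l$.
\end{enumerate}
Part (a) is immediate. Part (b) is clear if infinitely many terms are in $\cI$,
so we may assume that none are. The set of terms is not contained in any
$\cB_k$, so it includes a vanishing sequence. This sequence cannot repeat a set
infinitely often, so it yields a vanishing subsequence of the original one. If
(c) failed for $k$, take a counterexample $K_l, L_l$ for each $l$. Applying (b)
twice gives a vanishing subsequence of $(K_l \cup L_l)$, contradicting (a).

We now metrize, as in \cite{Ma}. By passing to a subsequence that begins with
$\cN_0$, we may assume $l = k+1$ works in (c). For $K \in \cC$, let $\nu(K)$ be
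the infimum of $\sum_i 2^{-k_i}$ over finite covers of $K$ by sets
$K_i \in \cN_{k_i}$. This is a submeasure, and $\nu(K) \leq 2^{-k}$ for
$K \in \cN_k$. Conversely, if $\sum_i 2^{-k_i} \leq 2^{-k}$, then
$\bigcup_i K_i \in \cN_k$. To see this, suppose $m = \max_i k_i > k$. Pair up
the sets with $k_i = m$, adding $\emptyset$ if their number is odd, and replace
each pair by its union, which is in $\cN_{m-1}$. The sum remains at most
$2^{-k}$, so we may continue by induction on $m$.

Thus $\nu(K_n) \to 0$ if and only if $(K_n)$ is eventually in each $\cN_k$. By
(a), $\nu$ is exhaustive, so it extends to a continuous submeasure on
$\cantor$.

We claim that every $\nu$-null set $A$ is in $\cI$. Take open sets
$O_j \supseteq A$ with $\nu(O_j) \to 0$, and clopen sets $K_{j,n}$ increasing to
$O_j$. Apply boundedness to the function sending $x \in \bigcap_j O_j$ to the
sequence $j \mapsto \min \{n : x \in K_{j,n}\}$. We get an $h$ such that, outside
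a set in $\cI$, every $x \in A$ is in $K_{j,h(j)}$ for all large $j$. By (b),
the sequence $(K_{j,h(j)})_j$ has a vanishing subsequence. Hence $A \in \cI$.

To finish, we discard the part of $\nu$ that lives on sets in $\cI$. Choose
disjoint Borel sets $D_0, D_1, \ldots$ in $\cI$, so that $\nu(D_n)$ is at least
half the supremum of $\nu$ over the Borel sets in $\cI$ disjoint from
$\bigcup_{i < n} D_i$. Let $D = \bigcup_n D_n \in \cI$. Since $\nu(D_n) \to 0$,
every Borel set in $\cI$ that is disjoint from $D$ is $\nu$-null. So the
continuous submeasure $\nu'(B) = \nu(B \setminus D)$ has the same Borel null
sets as $\cI$. By Lemma~\ref{unif}, a set that is not $\nu'$-null has a compact
subset that is not $\nu'$-null, and hence is not in $\cI$. Thus $\cI$ is the
ideal of $\nu'$-null sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main_lemma}.]
One of the alternatives holds by Lemmas~\ref{unbounded} and \ref{bounded}. If
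$\nu$ is a continuous submeasure and $\pi$ is Borel, then
$B \mapsto \nu(\pi^{-1}(B))$ is a continuous submeasure, which has a comeager
null set by Lemma~\ref{regular}. So they cannot both hold.
\end{proof}

\section{Ultrafilters}

\subsection{The basis theorem}

\begin{proof}[Proof of Theorem~\ref{basis_thm}.]
Since $U$ is nonprincipal and countably complete, $X$ is uncountable, and we may
assume $X = \cantor$. Apply Lemma~\ref{main_lemma} to the ideal of $U$-null
sets. In alternative (2), $U$ is Maharam. In alternative (1), the preimage under
$\pi$ of each $E_0$-invariant comeager set is $E$-invariant and $U$-positive, so
it is in $U$. Since $U_C$ is an ultrafilter, $\pi$ induces a reduction of $U_C$
to $U$.

Now suppose that $U$ is Maharam, as witnessed by $\nu$, and that $\rho$ reduces
$U_C$ to $U$. By Lemma~\ref{unif}, there is a Borel function $\xi$ on a non-null
compact set $D$ with $\xi(x) \in \rho([x]_E)$ for all $x \in D$. By
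Lemma~\ref{regular}, there is a comeager set $C$ such that $\xi^{-1}(C)$ is
null, and by shrinking $C$ we may assume it is $E_0$-invariant. But
$\rho^{-1}(C) \in U$, so $\xi^{-1}(C)$ contains almost all of $D$. This is a
contradiction.
\end{proof}

\subsection{An exotic ultrafilter on $\cantor/E_0$}

Let $N_1 = 9$ and $N_{k+1} = N_k(N_k + 1)$. By an interval we mean a set
$[m,n) \subset \N$ with $m \leq n \leq \infty$. If $I \subset J$ are intervals,
then $J_{<I}$ and $J_{>I}$ are the parts of $J$ below and above $I$.

\begin{defn}\label{thin_defn}
Suppose $J$ is an interval and $k \geq 1$. A clopen set $X \subset 2^J$ is
\define{thin of order $k$} if there are disjoint nonempty finite intervals
$I_1, \ldots, I_{N_k} \subset J$ such that for each of these intervals $I$ and
each $s \in 2^{J_{<I}}$, the set
\[\{t \in 2^{I} : s \cat t \text{ has no extension in } X\}\]
is large in $2^I$. We regard the order and the intervals as part of $X$, and say
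$X$ has \define{weight} $1/k$. For a clopen set $B \subset 2^J$, let
$\varphi_J(B)$ be the infimum of the total weights of finite families of thin
sets covering $B$, or $\infty$ if there are none. We say $B$ is \define{large}
if $\varphi_J(B) \geq 1/8$.
\end{defn}

For finite $J$ this is a definition by recursion on $|J|$, since each $I_i$ is
shorter than $J$. For infinite $J$, thinness refers only to largeness in finite
intervals. By induction, everything is invariant under flipping coordinates. If
$I \subset J$ and $X \subset 2^I$ is thin, then so is
$X \times 2^{J \setminus I}$. Hence
\begin{equation}\label{lift}
\varphi_J(B \times 2^{J \setminus I}) \leq \varphi_I(B).
\end{equation}

All of our lower bounds come from building a point one interval at a time.
Suppose $X \subset 2^J$ is thin of order $k \geq 2$. Say that $X$
\define{descends} to an interval $I \subset J$ if $I$ contains $N_{k-1}$ of the
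intervals of $X$. In this case, for each $s \in 2^{J_{<I}}$ the \define{trace}
\[\{t \in 2^I : s \cat t \text{ has an extension in } X\}\]
is thin of order $k-1$, so its weight is at most twice that of $X$. If we have
chosen $s$, and choose $t$ outside the trace, then we have avoided $X$. Say that
$X$ is \define{trapped} in $I$ if it descends to neither $J_{<I}$ nor $J_{>I}$.
We use two facts:
\begin{enumerate}
\item[(i)] If $J$ is divided into at most $N_{k-1}$ intervals, then $X$ descends
to one of them.
\item[(ii)] If $X$ is trapped in $I$, then $X$ descends to $I$, and is not
trapped in any interval disjoint from $I$.
\end{enumerate}
The first holds since fewer than $N_{k-1}$ intervals of $X$ cross a dividing
point, and the second follows from the first.

\begin{lemma}\label{no_cover}
No finite family of thin sets of total weight at most $1/2$ covers $2^J$.
\end{lemma}
\begin{proof}
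We use induction on the size of the family, for all $J$ at once. The empty
family covers nothing. Let $X$ be a member of least order $k \geq 2$, and let
$\cX$ consist of the other members. By (ii), one of the $N_k$ intervals $I$ of
$X$ traps members of $\cX$ of total weight at most $1/(2N_k)$. Their traces on
$I$ have total weight at most $1/N_k < 1/8$. Every other member of $\cX$
descends to $J_{<I}$ or $J_{>I}$, and their traces have total weight at most
\[\left(\frac{1}{2} - \frac{1}{k}\right) \frac{k}{k-1} \leq \frac{1}{2}.\]
By induction, choose $s \in 2^{J_{<I}}$ avoiding the sets that descend to
$J_{<I}$. The set of $t \in 2^I$ such that $s \cat t$ has no extension in $X$ is
large, so it contains a $t$ avoiding the trapped sets. Finally, by induction,
extend $s \cat t$ to avoid the sets that descend to $J_{>I}$.
\end{proof}

For $K \in \cC$, let $\nu(K) = \min(1, \varphi_\N(K))$. This is a submeasure
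with $\nu(\cantor) \geq 1/2$.

\begin{lemma}\label{exhaustive}
$\nu$ is exhaustive.
\end{lemma}
\begin{proof}
Suppose $J = [m,\infty)$, $\eps > 0$, and $(A_r)$ is a disjoint sequence of
clopen subsets of $2^J$. We first claim that there is a large clopen
$H \subset 2^J$ with $\varphi_J(A_r \cap H) \leq \eps$ for all sufficiently
large $r$. If some $B_r = A_0 \cup \ldots \cup A_r$ is large, then we can take
it to be $H$. So assume that each $B_r$ is covered by a finite family $\cX_r$ of
thin sets of total weight less than $1/8$.

For $X \in \cX_r$, let $n(X)$ be the least $n$ such that $X$ descends to
$[m,n)$. Let $\hat{X} \supseteq X$ be the trace of $X$ on $[m,n(X))$, regarded
as a thin subset of $2^J$. Suppose $B_r$ depends only on coordinates less than
$n$, and $r' \geq r$. Then $B_r$ is covered by the sets $\hat{X}$ with
$X \in \cX_{r'}$ and $n(X) \leq n$. Indeed, the remaining members of $\cX_{r'}$
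descend to $[n,\infty)$ by (i), so by Lemma~\ref{no_cover} each
$s \in 2^{[m,n)}$ has an extension avoiding them.

For each $n$, there are only finitely many possibilities for a set $\hat{X}$
with $n(X) \leq n$. So along a subsequence of the $r'$, each of the families
$\{\hat{X} : X \in \cX_{r'} \text{ and } n(X) \leq n\}$ is eventually constant.
The union $\cY$ of these eventual values has total weight at most $1/4$, and
each $B_r$ is covered by finitely many members of $\cY$. Take a finite
$\cY_0 \subset \cY$ such that $\cY \setminus \cY_0$ has weight at most $\eps$,
and let $H$ be the complement of $\bigcup \cY_0$. Then
$\varphi_J(H) \geq 1/2 - 1/4$ and $\varphi_J(A_r \cap H) \leq \eps$ for all $r$.
This proves the claim.

Now suppose $(A_r)$ is a disjoint sequence in $\cC$. Given $m$ and $\eps$, apply
the claim to the sections of the $A_r$ above each $s \in 2^m$. Using
\eqref{lift}, we get an $n > m$ and a set $H \subset \cantor$ depending only on
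coordinates less than $n$, such that its section above each $s \in 2^m$ is large
in $2^{[m,n)}$, and $\limsup_r \nu(A_r \cap H) \leq \eps$. Repeat this on $N_k$
successive intervals. The complement of the union of the resulting sets $H$ is
thin of order $k$. Hence $\limsup_r \nu(A_r) \leq 1/k + N_k \eps$, where $\eps$
and $k$ are arbitrary.
\end{proof}

We extend $\nu$ to a continuous submeasure on $\cantor$. It is invariant under
flipping finitely many coordinates. So by exhaustivity, points are null.

\begin{lemma}\label{ergodic}
Every $E_0$-invariant Borel set is $\nu$-null or has $\nu$-null complement.
\end{lemma}
\begin{proof}
Suppose $A$ is invariant, and both $A$ and its complement have submeasure at
least $\delta > 0$. Take $K \in \cC$ with $\nu(A \sd K) < \delta/8$, and suppose
$K$ depends only on coordinates less than $m$. Since $A$ is invariant, there is
also an $L \in \cC$ that depends only on coordinates in $[m,\infty)$ with
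$\nu(A \sd L) < \delta/8$: approximate $A$ within $2^{-m}\delta/8$ and take a
section. So $K \sd L$ is covered by a family of thin sets of weight less than
$\delta/4$.

Each member of this family descends to $[0,m)$ or to $[m,\infty)$. By
Lemma~\ref{no_cover}, choose $s \in 2^m$ avoiding those of the first kind. The
section of $K \sd L$ above $s$ is the section of either $L$ or its complement,
so by \eqref{lift} it cannot be covered by a family of weight less than
$7\delta/8$. The traces of the sets of the second kind have weight less than
$\delta/2$. So some point of $K \sd L$ is not covered, which is a contradiction.
\end{proof}

\begin{lemma}\label{singular}
For every Borel $\xi \from \cantor \to [0,1]$, there is a Lebesgue null set
whose preimage is not $\nu$-null.
\end{lemma}
\begin{proof}
Suppose not. For $s \in 2^m$ and Borel $B \subset [0,1]$, let
\[\mu_s(B) = \nu(\{x : \xi(s \cat (x \restriction [m,\infty))) \in B\}).\]
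By the invariance of $\nu$, this continuous submeasure vanishes on Lebesgue null
sets. By the Borel--Cantelli lemma, it follows that $\mu_s(B) \to 0$ as
$\lambda(B) \to 0$.

We first show that for each $m$ there is a set $B$ such that both $B$ and its
complement have $\mu_s$-submeasure at least $1/4$ for all $s \in 2^m$. We use
the argument of Hobby and Rice \cite{HR}. Given $v \in \R^{2^m + 1}$ with
$\sum_i |v_i| = 1$, divide $[0,1]$ into consecutive intervals of lengths
$|v_i|$, and let $B_v$ be the union of those with $v_i > 0$. The map
$v \mapsto (\mu_s(B_v))_{s \in 2^m}$ is continuous. By the Borsuk--Ulam theorem,
it takes the same value at some $v$ and $-v$. Since $B_{-v}$ is the complement
of $B_v$ up to a finite set, and $\mu_s([0,1]) \geq 1/2$, the set $B_v$ is as
required.

Approximating preimages by clopen sets and using \eqref{lift}, we can now
recursively choose numbers $0 = m_0 < m_1 < \ldots$, Borel sets
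$B_j \subset [0,1]$, and sets $C_j \in \cC$ depending only on coordinates less
than $m_{j+1}$, such that
\[\nu(\xi^{-1}(B_j) \sd C_j) < 2^{-m_j} 2^{-j-4},\]
and for each $s \in 2^{m_j}$, both the section of $C_j$ above $s$ and its
complement are large in $2^{I_j}$, where $I_j = [m_j, m_{j+1})$.

Fix $k \geq 4$, and divide the first $k N_k$ indices $j$ into $k$ blocks of
$N_k$ consecutive indices. By replacing some of the pairs $B_j, C_j$ by their
complements, we may assume that in each block the intersection of the $B_j$ has
Lebesgue measure at most $2^{-N_k}$. Let $B$ be the union of these $k$
intersections, and define $C$ from the $C_j$ in the same way.

We claim that $\nu(C) \geq 1/4$. Take a finite family of thin sets of weight
less than $1/4$. By (ii), there is a block such that the union $I$ of its
intervals $I_j$ traps sets of total weight less than $1/(4k)$. Each trapped set
has order greater than $4k$, so by (i) it descends to one of the $I_j$ in this
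block. The traces of the trapped sets have total weight less than $1/8$. Now
choose a point as follows. Below $I$, use Lemma~\ref{no_cover} to avoid the sets
that descend to $\N_{<I}$. On each $I_j \subset I$ in turn, enter $C_j$ while
avoiding the trapped sets that descend to $I_j$, which is possible by largeness.
Above $I$, use Lemma~\ref{no_cover} again. This point is in $C$ and is not
covered, which proves the claim.

Thus $\nu(\xi^{-1}(B)) \geq 1/4 - \sum_j 2^{-j-4} = 1/8$, while
$\lambda(B) \leq k 2^{-N_k}$. As $k \to \infty$, this contradicts the first
paragraph for the empty string $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic_thm}.]
Let $U$ consist of the $E_0$-invariant sets whose complement is $\nu$-null. By
Lemma~\ref{unif}, a non-null invariant set contains a non-null compact set, and
the saturation of this compact set is conull by Lemma~\ref{ergodic}. So $U$ is a
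nonprincipal ultrafilter. Saturations of $\nu$-null sets are $\nu$-null, so $U$
is Maharam. By Theorem~\ref{basis_thm}, $U_C$ is not reducible to $U$.

Suppose $\rho$ reduces $U_L$ to $U$. By Lemma~\ref{unif}, there is a Borel
function $\xi$ with $\xi(x) \in \rho([x]_{E_0})$ on a non-null compact set.
Composing with finite flips, we may extend $\xi$ to the saturation of this set
with the same property, and then extend it to $\cantor$ by a constant. The
$E_0$-saturation of a Lebesgue null set is Lebesgue null, so the preimage under
$\xi$ of every Lebesgue null set is $\nu$-null. Identifying $\cantor$ with
$[0,1]$ by binary expansions, this contradicts Lemma~\ref{singular}.
\end{proof}

\subsection{A largest ultrafilter}

\begin{proof}[Proof of Theorem~\ref{top_thm}.]
Suppose $U$ is an analytically generated ultrafilter on $X/E$. By the
Feldman--Moore theorem and a change of topology, we may assume that $X$ is a
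closed subset of $\baire$, and that $E$ is generated by a countable group
$\Gamma$ of homeomorphisms. Since $U$ is a countably complete ultrafilter, any
two $U$-positive sets have translates with $U$-positive intersection. Fix an
enumeration of $\Gamma$, a linear ordering of $Y$, and finite equivalence
relations $F_0 \subset F_1 \subset \ldots$ with union $F$, where $F_0$ is
equality.

Call a tree $T$ on $\N \times \N$ \define{good} if $\proj([T])$ is an
$E$-invariant set in $U$. Every set in $U$ contains the projection of a good
tree. Since $W$ is wide, we can assign a good tree $T_y$ to each $y \in Y$, so
that each good tree is assigned to a $W$-positive set of points. We will
construct a homomorphism $\psi$ from $F$ to $E$ with
$\psi(y) \in \proj([T_y])$ for all $y$. This suffices: if $A \in U$, then
$\psi^{-1}(A)$ is $F$-invariant and $W$-positive, and hence is in $W$.

For $u \in \N^{<\N}$, let $A(y,u)$ be the set of $x$ such that
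$(x,w) \in [T_y]$ for some $w$ extending $u$. By recursion on $n$, we define
$U$-positive sets $P_n(y)$, strings $s_n(y), u_n(y) \in \N^n$, and elements
$\alpha(y',y) \in \Gamma$ for $y \mathrel{F_n} y'$, so that:
\begin{enumerate}
\item $P_n(y) \subset A(y,u_n(y))$, and every point of $P_n(y)$ extends
$s_n(y)$.
\item The sets $P_n(y)$ decrease with $n$, and the strings $s_n(y)$ and $u_n(y)$
increase.
\item $\alpha$ is a cocycle on $F_n$, and $\alpha(y',y) \cdot P_n(y) = P_n(y')$
if $y \mathrel{F_n} y'$.
\end{enumerate}
Once a value of $\alpha$ is defined, it will not change. We begin with
$P_0(y) = \proj([T_y])$ and $\alpha(y,y) = 1$.

At step $n+1$, consider an $F_{n+1}$-class $C$, and let $y_1 < \ldots < y_k$ be
the least elements of its $F_n$-classes. Let $\delta_1 = 1$, and successively
choose the first $\delta_2, \ldots, \delta_k \in \Gamma$ that keep
$Q = \bigcap_i \delta_i^{-1} \cdot P_n(y_i)$ positive. For
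$y \mathrel{F_n} y_i$, let $\beta(y) = \alpha(y,y_i) \delta_i$, so that
$\beta(y) \cdot Q \subset P_n(y)$. For $y, y' \in C$, let
$\alpha(y',y) = \beta(y') \beta(y)^{-1}$. This extends the previous cocycle.

Now go through the points $y \in C$ in order. The set $\beta(y) \cdot Q$ is
covered by the countably many sets
\[\{x \in A(y, u_n(y) \cat a) : x(n) = b\}\]
for $a, b \in \N$. Choose the first of these that it meets in a positive set,
and shrink $Q$ so that $\beta(y) \cdot Q$ is this intersection. Let
$u_{n+1}(y) = u_n(y) \cat a$ and $s_{n+1}(y) = s_n(y) \cat b$. When all of $C$
has been treated, let $P_{n+1}(y) = \beta(y) \cdot Q$ for each $y \in C$.

Let $\psi(y) = \bigcup_n s_n(y)$. Since $P_n(y)$ is nonempty, (1) implies that
$(s_n(y), u_n(y)) \in T_y$ for all $n$, and so $\psi(y) \in \proj([T_y])$. Any
sequence of points $x_n \in P_n(y)$ converges to $\psi(y)$. So by (3) and the
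continuity of the action, $\alpha(y',y) \cdot \psi(y) = \psi(y')$ whenever
$y \mathrel{F} y'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{top_cor}.]
We recall what is shown in the proof of \cite[Theorem 1.8]{CJMST}. There is a
hyperfinite Borel equivalence relation $F$ on a Borel set $Y \subset \baire$,
and an ultrafilter $W$ on $Y/F$ that contains the intersection of $Y$ with
every Turing cone. An invariant set $A$ is in $W$ exactly when player II has a
winning strategy in a certain game on $\N$. A play of this game has an outcome
which is a Borel function of the play. If the outcome is in $Y$, then II wins
exactly when it is in $A$, and otherwise the winner does not depend on $A$. The
ultrafilter on $\cantor/E_0$ is the isomorphic copy of $W$ given by a Borel
reduction of $F$ to $E_0$.

Given a winning strategy for $A$, the saturation of the set of its outcomes in
$Y$ is an analytic subset of $A$. This subset is in $W$, as witnessed by the
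same strategy. So $W$ and its copy are analytically generated.

Let $q_j(y)$ be the result of applying the $j$th Turing functional to $y$ if
this is total, and the zero sequence otherwise. For each $z \in \baire$, the
cone above $z$ is covered by the fibers $q_j^{-1}(z)$, so one of them is
$W$-positive. Hence some $q_j$ has uncountably many positive fibers. By $\AD$,
it has a perfect set of them, and it follows that $W$ is wide. Now apply
Theorem~\ref{top_thm}.
\end{proof}

\section{Witnesses to hyperfiniteness with large components}

The difficulty in Theorem~\ref{witness_thm} is that the edges we add in order to
enlarge small components may combine with later stages of the witness to form an
infinite component. The next lemma shows this does not happen if each vertex
uses its earliest edge, as in Bor\r{u}vka's algorithm for minimum spanning
trees.

\begin{lemma}\label{boruvka}
Suppose $G$ is a locally finite Borel graph with no isolated vertices, and
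$F_0 \subset F_1 \subset \ldots$ is a witness to its hyperfiniteness. Then there
is a spanning Borel subgraph $P \subset G$ with no isolated vertices such that
$P \cup F_m$ has finite components for every $m$.
\end{lemma}
\begin{proof}
For each vertex $x$, take the least $m$ such that some edge of $F_m$ is incident
to $x$, and let $e(x)$ be such an edge, chosen in a Borel way. By
\cite[Section 4]{KST}, the locally finite graph formed by the edges $e(x)$ has a
Borel maximal matching $M$. Let $P$ consist of $M$ together with the edges
$e(x)$ for all unmatched $x$. By maximality, the other endpoint of each such
edge is matched. So every component of $P$ is an edge of $M$ with finitely many
pendant edges attached.

Suppose $P \cup F_m$ has an infinite component. By K\"onig's lemma, it contains
an infinite simple path $x_0, x_1, \ldots$. Since $P$ and $F_m$ both have finite
components, this path has infinitely many edges in $F_m$, and infinitely many
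not in $F_m$. So there is a segment $x_i, \ldots, x_j$ with $i < j$ that has no
edges in $F_m$, but is preceded and followed by edges of $F_m$. Each of its
$j - i$ edges equals $e(x)$ for one of its endpoints $x$. Since
$e(x) \notin F_m$, this vertex $x$ is incident to no edge of $F_m$, and so it is
one of $x_{i+1}, \ldots, x_{j-1}$. But there are only $j - i - 1$ of these
vertices, and each accounts for only one edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{witness_thm}.]
Fix a witness $F_0 \subset F_1 \subset \ldots$ to the hyperfiniteness of $G$. We
construct spanning Borel subgraphs $P_0 \subset P_1 \subset \ldots$ of $G$ such
that every component of $P_n$ has at least $2^n$ vertices, and $P_n \cup F_m$
has finite components for all $m$. Let $P_0$ have no edges.

Given $P_n$, form the graph $G/P_n$ by contracting each component of $P_n$ to a
point. This is a locally finite Borel graph with infinite components. Since each
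$P_n \cup F_m$ has finite components, the images of the $F_m$ are a witness to
its hyperfiniteness. Apply Lemma~\ref{boruvka} to obtain $P \subset G/P_n$. Let
$P_{n+1}$ consist of $P_n$ and all edges of $G$ whose image is an edge of $P$.
Every component of $P_{n+1}$ contains at least two components of $P_n$. Every
component of $P_{n+1} \cup F_m$ is the preimage of a finite set in $G/P_n$, and
so is finite.

Finally, let $G_n = P_n \cup F_n$.
\end{proof}

\begin{thebibliography}{CJMST}

\bibitem[BJP]{BJP}
B. Balcar, T. Jech, and T. Paz\'ak, \emph{Complete CCC Boolean algebras, the
order sequential topology, and a problem of von Neumann}, Bull. London Math.
Soc. \textbf{37} (2005).

\bibitem[BJ]{BJ}
C. M. Boykin and S. Jackson, \emph{Borel boundedness and the lattice rounding
property}, Advances in Logic, Contemp. Math. \textbf{425}, Amer. Math. Soc.,
2007.

\bibitem[CJMST]{CJMST}
C. T. Conley, S. Jackson, A. S. Marks, B. Seward, and R. D. Tucker-Drob,
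\emph{Hyperfiniteness and Borel combinatorics}, J. Eur. Math. Soc. \textbf{22}
(2020). Numbering as in arXiv:1611.02204.

\bibitem[F]{F}
I. Farah, \emph{Examples of $\varepsilon$-exhaustive pathological submeasures},
Fund. Math. \textbf{181} (2004).

\bibitem[FZ]{FZ}
I. Farah and J. Zapletal, \emph{Between Maharam's and von Neumann's problems},
Math. Res. Lett. \textbf{11} (2004).

\bibitem[FJ]{FJ}
T. Figiel and W. B. Johnson, \emph{A uniformly convex Banach space which
contains no $\ell_p$}, Compositio Math. \textbf{29} (1974).

\bibitem[HR]{HR}
C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation},
Proc. Amer. Math. Soc. \textbf{16} (1965).

\bibitem[K]{K}
A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics \textbf{156}, Springer, 1995.

\bibitem[KST]{KST}
A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers},
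Adv. Math. \textbf{141} (1999).

\bibitem[LS]{LS}
P. Lutz and B. Siskind, \emph{Part 1 of Martin's conjecture for order-preserving
and measure-preserving functions}, arXiv:2305.19646.

\bibitem[Ma]{Ma}
D. Maharam, \emph{An algebraic characterization of measure algebras}, Ann. of
Math. \textbf{48} (1947).

\bibitem[M]{M}
A. S. Marks, \emph{Uniformity, universality, and computability theory}, J. Math.
Log. \textbf{17} (2017).

\bibitem[R]{R}
J. W. Roberts, \emph{Maharam's problem}, Proceedings of the Orlicz Memorial
Conference, 1991.

\bibitem[Sh]{Sh}
S. Shelah, \emph{How special are Cohen and random forcings, i.e.\ Boolean
algebras of the family of subsets of reals modulo meagre or null}, Israel J.
Math. \textbf{88} (1994).

\bibitem[Ta]{Ta}
M. Talagrand, \emph{Maharam's problem}, Ann. of Math. \textbf{168} (2008).

\bibitem[Th]{Th}
S. Thomas, \emph{Martin's conjecture and strong ergodicity}, Arch. Math. Logic
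\textbf{48} (2009).

\bibitem[To]{To}
S. Todorcevic, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996).

\bibitem[V]{V}
B. Veli\v{c}kovi\'c, \emph{ccc forcing and splitting reals}, Israel J. Math.
\textbf{147} (2005).

\end{thebibliography}

\end{document}
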